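\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbr}{\mathbb R}
\newcommand{\pol}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mweyl}{M_N(\Omega)}
\newcommand{\mweyll}{M_N(\widehat\Omega)}

\title{A Short Proof of Casper's Theorem on Darboux Transformations of Matrix Bochner Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Casper turns one solution of the matrix Bochner problem into another by exchanging the first-order factors of a differential operator. We give a short proof of all six of its conclusions. A dimension count shows that the factors act bijectively on polynomials. A single integration by parts then gives the finiteness of the new moments, the orthogonality of the new polynomials and the symmetry of the new operator. No estimates are needed, and the integrability hypothesis of the original theorem can be deleted.
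\end{abstract}

\section{Introduction}

A weight matrix $w$ on an interval determines a matrix-valued inner product
$$\langle p,q\rangle_w=\int p(x)w(x)q(x)^*\,dx$$
on $N\times N$ matrix polynomials, and with it a sequence of orthogonal polynomials. Bochner's problem asks when these polynomials are eigenfunctions of a second-order differential operator $\delta$. A solution with $\delta$ symmetric is called a Bochner pair $(w,\delta)$. For $N=1$, Bochner \cite{bochner} showed that only the Hermite, Laguerre and Jacobi weights occur. The matrix problem, raised by Dur\'an \cite{duran}, has many more solutions \cite{dg}. The algebra $D(w)$ of all differential operators having the orthogonal polynomials as eigenfunctions can also be much richer than in the scalar case \cite{gt,cy}.

One source of solutions is the Darboux transformation, in which one writes $\delta=\nu\mu$ and passes to $\wt\delta=\mu\nu$. The Main Theorem of Casper \cite{casper} gives conditions under which $\wt\delta$ belongs to a new Bochner pair, and it describes the new weight, its polynomials and a subalgebra of its algebra. Our purpose is to prove this theorem more simply. In the statement, operators act on the right, and $\theta^\dag=w\theta^*w^{-1}$ is the formal $w$-adjoint, recalled in \S\ref{adjoints}.

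\begin{thm}[Main Theorem]\label{main}
Let $(w,\delta)$ be a Bochner pair on $J=(x_0,x_1)$, with orthogonal polynomials $p_n$. Assume that $(|x|^n+1)w(x)\to0$ at both ends of $J$ for every $n\geq0$, and that
$$\delta=a_0+\partial a_1+\partial^2a_2I$$
is degree-preserving, where $a_1^\dag=a_1$ and $a_2$ is scalar and positive on $J$. Let $v_0,v_1$ be matrix polynomials, nonsingular on $J$, with $\deg v_i\leq i$. Assume that $r=v_0v_1^{-1}$ satisfies $r^\dag=r$ and
\begin{equation}\label{riccati}
r^2a_2+r'a_2+ra_1+a_0=0.
\end{equation}
Then:
\begin{enumerate}
\item[(a)] the equation $v_1f(v_1f)^\dag=a_2I$ has a smooth solution $f$ on $J$;
\item[(b)] for any such $f$, the function $\wt w=fwf^*$ is a weight matrix;
\item[(c)] the operators $\nu=\partial v_1-v_0$ and $\mu=-ff^\dag\nu^\dag$ are degree-preserving, and $\delta=\nu\mu$;
\item[(d)] the $\wt p_n=p_n\cdot\nu$ form a sequence of orthogonal polynomials for $\wt w$;
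\item[(e)] $\wt w$ and $\wt\delta=\mu\nu$ form a Bochner pair;
\item[(f)] $D(\wt w)\supseteq(\nu^{-1}D(w)\nu)\cap\mweyl=\{\nu^{-1}\eta\nu:\ \eta\in D(w),\ \ker(\nu)\cdot\eta\subseteq\ker(\nu)\}$.
\end{enumerate}
\end{thm}

The statement in \cite{casper} assumes in addition that $\deg v_i=i$ and that
\begin{equation}\label{omitted}
\tr\big((v_ia_2v_i^\dag)^{-1}\big)\in L^2(\tr(w)\,dx),\qquad i=0,1.
\end{equation}
We use neither assumption. The examples in \S\ref{examples} show that \eqref{omitted} is a real restriction.

\begin{remk}[The sign of $a_2$]
In \cite{casper}, $a_2$ is only required not to vanish on $J$. It is real by Proposition \ref{pearson}, so it has constant sign. The equation in (a) says that $(v_1f)w(v_1f)^*=a_2w$, which is impossible if $a_2<0$, so a normalization is implicit there. It costs nothing. If $a_2<0$ and the other hypotheses hold, then Theorem \ref{main} applies to $-\delta$. This gives (a)--(f) for $\delta$, with $|a_2|$ in (a) and $\mu=ff^\dag\nu^\dag$ in (c).
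\end{remk}

Casper's proof constructs $f$ from two smooth factorizations of Hermitian matrix functions. It bounds the moments of $\wt w$ using \eqref{omitted}, a trace inequality and H\"older's inequality. It obtains the symmetry of $\wt\delta$ from the Gr\"unbaum--Tirao theorem on adjoints in $D(w)$ \cite{gt} and a computation of formal adjoints. Finally, it derives (f) from five lemmas on kernels and factorizations of operators of arbitrary order.

Our main simplification is to prove (c) before (b). Once $\nu$ is known to map the polynomials onto themselves, $\mu$ must have polynomial coefficients. This makes the boundary term vanish in the identity
$$\langle g,q\cdot\nu\rangle_{\wt w}=-\langle g\cdot\mu,q\rangle_w.$$
Since $q\cdot\nu$ is an arbitrary polynomial, the identity expresses each moment of $\wt w$ as a finite integral against $w$. It proves (b), (d) and (e) together. Part (a) is solved by $f=\sqrt{a_2}\,v_1^{-1}$, and (f) takes one division with remainder.

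The individual tools are familiar. The integration by parts is Lagrange's identity, and its use with a Riccati solution to produce a nonnegative integrand goes back to Jacobi and Picone. For scalar polynomials, G\'omez-Ullate, Kamran and Milson \cite{gkm} use the formal adjointness of the two Darboux factors with respect to the old and new weights. The closest matrix work after \cite{casper} is that of Bono Parisi, Dur\'an and Zurri\'an \cite{bdz} on exceptional polynomials. They obtain a transformed weight of the same shape as \eqref{weight} below, together with formal orthogonality; in their setting, finiteness of the moments has to be settled family by family. The papers \cite{bp,bpz} study Darboux transformations between two weight matrices that are both given in advance, and the expression $\wt w\nu^*w^{-1}$ for the second factor appears in \cite{bpz}. What we add is the use of surjectivity to dispose of the analytic questions, and the resulting short proof of the whole theorem.

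\subsection{A Brief Reading Guide}
A reader who knows the subject can go directly to \S\ref{proof section}, which contains the entire argument. Its only outside input is the Pearson equation \eqref{pearson equation}, a standard fact that is also quoted in \cite{casper}. For completeness we verify that equation in the appendix. Definitions are in \S\ref{background} and examples in \S\ref{examples}.

\subsection{Terminology and Notation}
We keep the conventions of \cite{casper}. Power series are centered at a point of $J$, which after a translation we take to be $0$.
\begin{itemize}
\item $\pol=M_N(\bbc[x])$, and $\pol_n$ is its subspace of polynomials of degree at most $n$.
\item An operator $\theta=\sum_k\partial^kc_k$ acts by $g\cdot\theta=\sum_kg^{(k)}c_k$. Thus $g\cdot(\nu\mu)=(g\cdot\nu)\cdot\mu$, and the action commutes with left multiplication by constant matrices.
\item $\mweyl$ and $\mweyll$ are the algebras of operators with coefficients in $\pol$ and in $M_N(\bbc[[x]])$, respectively.
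\item $\ker(\nu)$ is the kernel of $\nu$ on $M_N(\bbc[[x]])$.
\item $\nu^{-1}$ is the pseudo-differential inverse. We use only that $\theta=\nu^{-1}\eta\nu$ means $\nu\theta=\eta\nu$.
\item An operator is \textbf{degree-preserving} if it lies in $\mweyl$ and preserves the degree of every element of $\pol$. In particular, it is injective on $\pol$.
\end{itemize}

\section{Background}\label{background}

\subsection{Matrix Orthogonal Polynomials and Bochner's Problem}
A \textbf{weight matrix} on $J$ is a smooth, positive-definite function $w:J\to M_N(\bbc)$, extended by zero to $\bbr$, such that $x^nw$ is integrable for every $n\geq0$. A \textbf{sequence of orthogonal polynomials} for $w$ consists of $p_n\in\pol$ of degree $n$, with nonsingular leading coefficients, such that $\langle p_m,p_n\rangle_w=0$ for $m\neq n$. Each $p_n$ is unique up to an invertible constant left factor. Every element of $\pol_n$ can be written as $\sum_{k\leq n}c_kp_k$ with $c_k\in M_N(\bbc)$.

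\begin{defn}
The algebra $D(w)$ consists of those $\eta\in\mweyl$ such that, for every $n$, we have $p_n\cdot\eta=\lambda_np_n$ with some $\lambda_n\in M_N(\bbc)$. A \textbf{Bochner pair} $(w,\delta)$ is a weight matrix together with a second-order operator $\delta\in D(w)$ that is \textbf{$w$-symmetric}, meaning that $\langle p\cdot\delta,q\rangle_w=\langle p,q\cdot\delta\rangle_w$ for all $p,q\in\pol$.
\end{defn}

\subsection{Adjoints of Differential Operators}\label{adjoints}
Hermitian conjugation of matrix functions extends to an involution $*$ of differential operators which reverses products and sends $\partial$ to $-\partial$. The \textbf{formal $w$-adjoint} of $\theta$ is $\theta^\dag=w\theta^*w^{-1}$. For a matrix function $c$, the condition $c^\dag=c$ therefore reads $cw=wc^*$.

One of the symmetry equations of Dur\'an and Gr\"unbaum \cite{dg} is the noncommutative Pearson equation $2(a_2w)'=a_1w+wa_1^*$. We need it in the following form.

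\begin{prop}\label{pearson}
Let $(w,\delta)$ be a Bochner pair with $\delta=a_0+\partial a_1+\partial^2a_2I$, where $a_1^\dag=a_1$ and $a_2$ is scalar and nowhere zero on $J$. Then $a_2$ is real, and on $J$ we have
\begin{equation}\label{pearson equation}
(a_2w)'=a_1w.
\end{equation}
\end{prop}

\section{Proof of the Main Theorem}\label{proof section}

\subsection{Degree-Preserving Differential Operators}
The first lemma is well known; compare \cite[\S2]{cy}.

\begin{lem}\label{coefficients}
Let $\theta=\sum_k\partial^kc_k$ have coefficients that are smooth on $J$, or are power series. If $\pol\cdot\theta\subseteq\pol$, then $\theta\in\mweyl$.
\end{lem}
\begin{proof}
Use induction on $k$ in the formula $x^kI\cdot\theta=k!\,c_k+\sum_{j<k}(x^k)^{(j)}c_j$.
\end{proof}

\begin{lem}\label{factors}
Let $\delta=\nu\mu$ be degree-preserving, where $\nu$ and $\mu$ have smooth coefficients on $J$ and $\pol_n\cdot\nu\subseteq\pol_n$ for all $n$. Then $\nu$ and $\mu$ map each $\pol_n$ bijectively onto itself. In particular, both lie in $\mweyl$ and are degree-preserving.
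\end{lem}
\begin{proof}
The operator $\delta$ is injective on the finite-dimensional space $\pol_n$, and hence so is its first factor $\nu$. Both are therefore bijections of $\pol_n$, and then so is $\mu$. A bijection of $\pol_n$ that maps $\pol_{n-1}$ onto itself preserves the set of polynomials of degree exactly $n$. The coefficients are polynomials by Lemma \ref{coefficients}.
\end{proof}

\subsection{Kernels of Differential Operators}
For (f) we need only the first-order case of the classical division algorithm \cite{ore}.

\begin{lem}\label{division}
Let $\nu=\partial v_1-v_0$ and $\eta$ lie in $\mweyll$, with $v_1(0)$ nonsingular. Then $\eta\nu=\nu\theta$ for some $\theta\in\mweyll$ if and only if $\ker(\nu)\cdot\eta\subseteq\ker(\nu)$.
\end{lem}
\begin{proof}
If $\eta\nu=\nu\theta$ and $y\cdot\nu=0$, then $(y\cdot\eta)\cdot\nu=0$.

For the converse, note that $\nu\partial^{k-1}v_1^{-1}c_k$ has leading term $\partial^kc_k$ for $k\geq1$. By removing leading terms we can thus write $\eta\nu=\nu\theta+c$ with $c$ of order zero. The power series solution of $\psi'=\psi v_0v_1^{-1}$, $\psi(0)=I$, is invertible and lies in $\ker(\nu)$. If $\eta$ preserves $\ker(\nu)$, then $0=\psi\cdot(\eta\nu)=\psi c$, so $c=0$.
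\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Theorem \ref{main}]
\mbox{}

\medskip\noindent\textbf{(a)} By the definition of $\dag$, the equation $v_1f(v_1f)^\dag=a_2I$ is equivalent to
\begin{equation}\label{weight}
\wt w=fwf^*=a_2v_1^{-1}w(v_1^{-1})^*.
\end{equation}
So $f=\sqrt{a_2}\,v_1^{-1}$ is a solution. All solutions give the same $\wt w$, which is smooth and positive-definite on $J$.

\medskip\noindent\textbf{(c)} We have $\mu=-ff^\dag\nu^\dag=-\wt w\nu^*w^{-1}$ and $\nu^*=-v_1^*\partial-v_0^*$. Thus, for any smooth $g$,
\begin{equation}\label{mu}
(g\cdot\mu)w=(g\wt wv_1^*)'+g\wt wv_0^*.
\end{equation}
Put $h=gv_1^{-1}$. By \eqref{weight}, the right side is $(ha_2w)'+ha_2wr^*$. Since $(a_2w)'=a_1w$ and $wr^*=rw$, we get
$$g\cdot\mu=h'a_2+h(a_1+ra_2).$$
When $g=p\cdot\nu$, we have $h=p'-pr$. Hence, by \eqref{riccati},
$$p\cdot(\nu\mu)=p''a_2+p'a_1-p\,(r'a_2+ra_1+r^2a_2)=p\cdot\delta.$$
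So $\delta=\nu\mu$. As $\deg v_i\leq i$, Lemma \ref{factors} applies and finishes (c). It also shows that $\pol_n\cdot\nu=\pol_n$, and that the leading coefficient $b=a_2v_1^{-1}$ of $\mu$ is a polynomial.

\medskip\noindent\textbf{(b)} Let $g,q\in\pol$. Since $bw=\wt wv_1^*$, the product rule and \eqref{mu} give
$$(gbwq^*)'=(g\cdot\mu)wq^*+g\wt w(q\cdot\nu)^*.$$
Because $g$, $b$, $q$ and $g\cdot\mu$ are polynomials, $gbwq^*$ tends to zero at both ends of $J$, and $(g\cdot\mu)wq^*$ is integrable. Integrating over compact intervals that increase to $J$, we obtain
\begin{equation}\label{green}
\int_Jg\wt w(q\cdot\nu)^*\,dx=-\langle g\cdot\mu,q\rangle_w,
\end{equation}
where the left side is, for now, a convergent improper integral.

Take $g=x^nI$, and choose $q\in\pol$ with $q\cdot\nu=x^nI$. The integrand becomes $x^{2n}\wt w$. Its trace is nonnegative, so is integrable by monotone convergence, and it dominates every entry. As $|x|^n\leq1+x^{2n}$, all moments of $\wt w$ converge absolutely. This proves (b), and the left side of \eqref{green} is $\langle g,q\cdot\nu\rangle_{\wt w}$.

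\medskip\noindent\textbf{(d)} Write $p_m\cdot\delta=\lambda_mp_m$. For $m\neq n$, \eqref{green} gives
$$\langle\wt p_m,\wt p_n\rangle_{\wt w}=-\langle p_m\cdot\delta,p_n\rangle_w=-\lambda_m\langle p_m,p_n\rangle_w=0.$$
Since $\pol_n\cdot\nu=\pol_n$, we can write $x^nI=\sum_{k\leq n}c_k\wt p_k$ with $c_k\in M_N(\bbc)$. Comparing coefficients of $x^n$ shows that $\wt p_n$ has degree $n$ and a nonsingular leading coefficient.

\medskip\noindent\textbf{(e)} The operator $\wt\delta=\mu\nu$ lies in $\mweyl$ and has leading term $\partial^2bv_1=\partial^2a_2I$. It satisfies $\wt p_n\cdot\wt\delta=p_n\cdot(\delta\nu)=\lambda_n\wt p_n$. For $g,q\in\pol$, \eqref{green} gives
$$\langle g,q\cdot\wt\delta\rangle_{\wt w}=-\langle g\cdot\mu,q\cdot\mu\rangle_w.$$
The right side is unchanged if we exchange $g$ and $q$ and then apply $*$. So $\wt\delta$ is $\wt w$-symmetric.

\medskip\noindent\textbf{(f)} Let $\eta\in D(w)$, say $p_n\cdot\eta=\kappa_np_n$. By Lemma \ref{division}, $\theta=\nu^{-1}\eta\nu$ lies in $\mweyll$ exactly when $\eta$ preserves $\ker(\nu)$. In that case
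$$\wt p_n\cdot\theta=p_n\cdot(\eta\nu)=\kappa_n\wt p_n.$$
The $\wt p_n$ span $\pol$ over $M_N(\bbc)$, so $\theta\in\mweyl$ by Lemma \ref{coefficients}, and therefore $\theta\in D(\wt w)$. This proves both the equality and the inclusion.
\end{proof}

\section{Explicit Examples}\label{examples}
In both examples, Theorem \ref{main} covers every value of the exponent for which $\wt w$ is integrable, whereas \eqref{omitted} does not.

\subsection{An Example of Laguerre Type}
For $\alpha>0$, take
$$w=x^\alpha e^{-x}\ \text{ on }(0,\infty),\qquad \delta=\partial^2x+\partial(\alpha+1-x)-\alpha,\qquad v_1=x,\qquad v_0=-\alpha.$$
The eigenvalues $-n-\alpha$ are nonzero, so $\delta$ is degree-preserving, and $r=-\alpha/x$ solves \eqref{riccati}. We recover the classical shift
$$\nu=\partial x+\alpha,\qquad\mu=\partial-1,\qquad\wt w=x^{\alpha-1}e^{-x}.$$
Condition \eqref{omitted} with $i=1$ asks that $x^{-3}\in L^2(w\,dx)$, which holds only for $\alpha>5$.

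\subsection{An Example of Jacobi Type}
Let $s,t>0$, $\rho=s^2+t^2$ and $d=\operatorname{diag}(s,t)$. On $(-1,1)$, take
$$w=(1-x^2)^{\rho/2}I,\qquad\delta=\partial^2(1-x^2)I-\partial(\rho+2)xI-d^2-s^2t^2I.$$
The eigenvalues $-n(n+\rho+1)I-d^2-s^2t^2I$ are nonsingular, so $\delta$ is degree-preserving. With
$$v_0=d,\qquad v_1=-d^{-1}\begin{pmatrix}x&1\\1&x\end{pmatrix},\qquad u=\begin{pmatrix}s^2x&-st\\-st&t^2x\end{pmatrix},$$
the matrix $r=u/(1-x^2)$ is Hermitian. The Cayley--Hamilton relation $u^2-\rho xu=s^2t^2(1-x^2)I$ gives \eqref{riccati}. The theorem produces
$$\wt w=(1-x^2)^{\rho/2-1}\begin{pmatrix}s^2x^2+t^2&-\rho x\\-\rho x&t^2x^2+s^2\end{pmatrix}$$
for every $\rho>0$. This is the Gegenbauer weight studied by Zurri\'an \cite{zurrian}. It is obtained as a Darboux transform in \cite[\S4.2]{casper} under the restriction $\rho>2$.

\section{Conclusions}
The Pearson equation, the condition $r^\dag=r$ and the Riccati equation are needed only to check that $\delta=\nu\mu$. After that, the argument rests on the surjectivity of $\nu$ and the identity \eqref{green}. Surjectivity is what fails for exceptional polynomials, whose degrees have gaps, so our argument does not settle the integrability questions of \cite{bdz}.

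\appendix
\section{The Pearson Equation}
Deducing symmetry equations from symmetry on polynomials needs some care when $J$ is unbounded, and \cite{bp,bpz} impose a standing assumption on $w$ for this purpose. We check by a standard moment argument that none is needed here.

\begin{proof}[Proof of Proposition \ref{pearson}]
Both $\delta$ and multiplication by $x$ are $w$-symmetric, so $x\delta-\delta x=2\partial a_2I+a_1$ is skew-symmetric. Test this on $\phi I$ and $I$, where $\phi\in\bbc[x]$, and use $wa_1^*=a_1w$. The result is
\begin{equation}\label{weak}
\int(\phi'a_2I+\phi a_1)w\,dx=0.
\end{equation}
For real $\phi$ with $\phi'=\operatorname{Im}a_2$, the skew-Hermitian part of \eqref{weak} gives $\int(\operatorname{Im}a_2)^2w\,dx=0$. So $a_2$ is real, and $\int a_2w\,dx$ is definite.

Since $\delta\in D(w)$ maps each $\pol_n$ into itself, the formula in the proof of Lemma \ref{coefficients} gives $\deg a_k\leq k$. Write $a_2=\alpha x^2+\beta x+\gamma$, $a_1=Ax+B$ and $m_n=\int x^nw\,dx$. Then \eqref{weak} with $\phi=x^n$ reads
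$$(n\alpha I+A)m_{n+1}+(n\beta I+B)m_n+n\gamma m_{n-1}=0.$$
The matrix $A$ is invertible. Indeed, suppose $\xi A=0$ for a row vector $\xi$. Taking $\phi=1$ gives $\xi Bm_0=0$, so $\xi a_1=0$. Taking $\phi=x$ then gives $\xi\int a_2w\,dx=0$, so $\xi=0$.

Whether or not $\alpha=0$, the inverses $(n\alpha I+A)^{-1}$ therefore exist and are bounded for large $n$. For such $n$ we have $\|m_{n+1}\|\leq Cn(\|m_n\|+\|m_{n-1}\|)$ with a fixed $C$. By induction, $\|m_n\|\leq K^{n+1}n!$ for some $K$ and all $n$. Hence $\int\cosh(\varepsilon x)\tr(w)\,dx<\infty$ for $0<\varepsilon<1/K$, and
$$F(z)=\int e^{izx}(iza_2I+a_1)w\,dx$$
is holomorphic for $|\operatorname{Im}z|<1/K$. Its Taylor coefficients at $0$ vanish by \eqref{weak}, so $F=0$. On the real axis, $F$ is the Fourier transform of the tempered distribution $a_1w-(a_2w)'$. That distribution is thus zero, and restricting it to $J$ gives \eqref{pearson equation}.
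\end{proof}

\end{document}
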